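\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Self-Similar Hele-Shaw Flows]{A Short Construction of Self-Similar Hele-Shaw Flows with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawal and Patel proved that every corner of angle close to $\pi$ is the initial state of a self-similar solution of the Hele-Shaw problem with surface tension which is smooth for $t>0$. We give a short proof of their theorem. After a change of parameter adapted to a hyperbola, the profile is obtained from the implicit function theorem at the flat interface.
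\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid in a Hele-Shaw cell moves according to Darcy's law. Suppose that the fluid fills the region $\Omega(t)\subset\R^2$ below an unbounded curve and is driven by surface tension alone. With all physical constants equal to one, its velocity $\mathbf u$ and pressure $P$ satisfy
\begin{equation}\label{eq:HS}
\mathbf u=-\nabla P,\quad \nabla\cdot\mathbf u=0\quad\text{in }\Omega(t),
\qquad P=-\kappa\quad\text{on }\partial\Omega(t),
\end{equation}
and the interface moves with the normal velocity of the fluid. The curvature $\kappa$ is the derivative of the tangent angle with respect to arc length.

We study what happens to a corner of the interface. Without surface tension an acute corner can persist for some time \cite{KLV,AK}. For the gravity-driven Muskat problem, self-similar solutions that round off a corner or a cone were found in \cite{GGNP,Na}. For \eqref{eq:HS}, Gat, Meerson and Vilenkin \cite{GMV} computed the self-similar relaxation of a wedge numerically, and solved the linearized problem by the Fourier transform. Agrawal and Patel \cite{AP} proved that such solutions exist for all angles close to $\pi$.

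As far as we know, \cite{AP} contains the only complete proof of this theorem. Wan and Yang \cite{WY} treat the three-dimensional analogue in graph coordinates, using estimates for the Dirichlet--Neumann operator on asymptotically conical graphs. They expect their method to adapt to the plane, but do not carry this out. Self-similar corners for capillary water waves were recently constructed in \cite{CCGGP} by regularization and degree theory.

The difficulty in \cite{AP} comes from the conformal parameter $x$. For a corner of angle $\pi+2\ep$, arc length grows like $|x|^{1+2\ep/\pi}$. The drift term of the linear operator therefore carries a weight of size $|x|^{6\ep/\pi}$, which is not uniformly close to $1$ for any $\ep\ne0$. Most of the work in \cite{AP} goes into inverting this operator, by a regularized Lax--Milgram argument followed by weighted commutator and interpolation estimates.

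We avoid that operator. The imaginary part of the profile equation keeps its form under a change of parameter, provided that the Hilbert transform is transported along. We choose the parameter in which the curve is a perturbation of the hyperbola
\[
y\longmapsto y\cos\ep+i\sqrt{1+y^2}\,\sin\ep .
\]
This parameter is comparable to arc length, so the weight disappears. On even functions, the transported Hilbert transform differs from the usual one by an explicit smoothing operator of size $O(\ep)$. Thus one function space serves for all small $\ep$, and only the linearization at the flat interface has to be inverted. This amounts to a first order ODE on the Fourier side.

The theorem and the conformal formulation are due to \cite{AP}. The imaginary part of the interface equation is the classical Polubarinova--Galin equation; see \cite{GV}. The Fourier transform is applied to the flat linearization in \cite{GMV,AP}, and our operator $\Lc$ and the formula for its inverse are the one-dimensional versions of those in \cite{WY}. It is well known that a smooth change of variables alters the Hilbert transform by a smoothing operator; see \cite{BM} for the periodic case. The kernel $1/\sinh$ that we meet is familiar from water waves of finite depth \cite{HIT}. Our contribution is the reduction by means of the hyperbola.

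Section~\ref{sec:prelim} fixes notation and recalls the interface equation, and Section~\ref{sec:main} states the theorem. In Section~\ref{sec:ss} we rewrite the profile equation in the new parameter. We invert its linearization in Section~\ref{sec:lin} and finish the proof in Section~\ref{sec:full}. The Appendix states the three classical theorems that we quote. No result of \cite{AP} or \cite{WY} is used.

\section{Notation and Preliminaries}\label{sec:prelim}

The notation $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\approx B$ means $A\lesssim B\lesssim A$. We put $\jp z=(1+|z|^2)^{1/2}$ and denote the open lower half plane by $P_-$. Powers $z^a$ are taken with $-\pi\le\arg z\le0$ on $\overline{P_-}$. Function spaces are over $\R$.

If $f$ is locally H\"older continuous and $f/\jp x\in L^1$, its Hilbert transform and Cauchy integral are
\[
\Hc f(x)=\frac1\pi\pv\int_\R\frac{f(x')}{x-x'}\,dx',\qquad
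\Cc f(z)=\frac1\pi\int_\R\frac{f(x')}{z-x'}\,dx'\quad(z\notin\R).
\]
The boundary value of $\Cc f$ from $P_-$ is $(\Hc+i)f$. On $L^2$ the operator $\Hc$ has symbol $-i\operatorname{sgn}\xi$, so $\partial\Hc=|D|$ has symbol $|\xi|$. We work in the Banach space
\[
X=\{v\in H^3: yv'\in L^2\},\qquad \|v\|_X=\|v\|_{H^3}+\|yv'\|_{L^2}.
\]
If $v\in X$, then $v'\in L^1$ and $y\Hc v'-\Hc(yv')=\frac1\pi\int v'=0$. Hence $\Hc$ is bounded on $X$.

Let $Z(\al,t)$, $\al\in\R$, be the boundary value of a conformal map from $P_-$ onto $\Omega(t)$. With $\mathbb H=-i\Hc$, the form of \eqref{eq:HS} studied in \cite{AP} is
\begin{equation}\label{eq:AP}
\frac{\partial_t\overline Z}{\overline{Z_\al}}
=i(I-\mathbb H)\Big\{\Imag\frac{\partial_\al\Theta}{|Z_\al|^2}\Big\},
\qquad
\Theta=-i(I+\mathbb H)\Big(\frac1{Z_\al}\partial_\al\frac{Z_\al}{|Z_\al|}\Big).
\end{equation}
The last parenthesis equals $i\kappa$, where $\kappa=\Imag(\overline{Z_\al}Z_{\al\al})/|Z_\al|^3$. So $\Theta=\kappa-i\Hc\kappa$, and the complex conjugate of \eqref{eq:AP} is
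\begin{equation}\label{eq:Z}
\frac{\partial_tZ}{Z_\al}=(\Hc+i)\Big(\frac{\partial_\al\Hc\kappa}{|Z_\al|^2}\Big).
\end{equation}
Our solutions satisfy this equation at every point with $t>0$, and both Hilbert transforms converge absolutely at infinity.

\section{Main results}\label{sec:main}

Given $\ep$, set $a=1+2\ep/\pi$. We call $Z$ self-similar if $Z(\al,t)=\mu^{-a}Z(\mu\al,\mu^{3a}t)$ for all $\mu>0$. For $t>0$ this says that
\begin{equation}\label{eq:ansatz}
Z(\al,t)=t^{1/3}\eta(x),\qquad x=t^{-1/(3a)}\al,
\end{equation}
for some profile $\eta$. The following is \cite[Theorem 3.1]{AP}.

\begin{thm}\label{thm:main}
There is $\ep_0>0$ such that, for every $|\ep|\le\ep_0$, equation \eqref{eq:AP} has a self-similar solution $Z:\R\times[0,\infty)\to\mathbb C$ with the following properties.
\begin{enumerate}
\item $Z$ is smooth on $\R\times(0,\infty)$, and for each $t>0$,
\[
\frac{Z(\al,t)}{e^{i\ep}t^{1/3}(t^{-1/(3a)}\al)^a}\longrightarrow1\qquad\text{as }|\al|\to\infty .
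\]
\item For every $\al\in\R$, $Z(\al,t)$ converges as $t\to0^+$ to
\[
Z(\al,0)=e^{i\ep}\al^a=
\begin{cases}
e^{i\ep}|\al|^a,&\al\ge0,\\
e^{-i(\pi+\ep)}|\al|^a,&\al<0 .
\end{cases}
\]
\end{enumerate}
\end{thm}

The proof gives the uniform bound $|Z(\al,t)-Z(\al,0)|\lesssim t^{1/3}$. After the proof we also check that $Z$ describes a fluid flow.

\begin{prop}\label{prop:flow}
For $t>0$, the function $Z(\cdot,t)$ constructed below is the boundary value of a conformal map of $P_-$ onto the region $\Omega(t)$ below a smooth Lipschitz graph. These regions solve the Hele-Shaw problem \eqref{eq:HS}.
\end{prop}

From now on $|\ep|\le1/4$, so that $3/4\le1/a\le5/4$.

\section{Equation for Self-Similarity}\label{sec:ss}

Insert \eqref{eq:ansatz} into \eqref{eq:Z}, and let $\kappa$ now denote the curvature of $\eta$. Both sides carry the factor $t^{-1+1/(3a)}$, so \eqref{eq:Z} is equivalent to
\begin{equation}\label{eq:profile}
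Q=3(\Hc+i)\Big(\frac{\partial_x\Hc\kappa}{|\eta_x|^2}\Big),
\qquad\text{where}\quad Q=\frac{\eta}{\eta_x}-\frac xa .
\end{equation}
The imaginary part of \eqref{eq:profile}, multiplied by $|\eta_x|^2$, is
\begin{equation}\label{eq:PG}
\Imag(\eta\,\overline{\eta_x})=3\,\partial_x\Hc\kappa .
\end{equation}
We shall solve \eqref{eq:PG} among boundary values of holomorphic functions. The real part of \eqref{eq:profile} will then follow from Cauchy's theorem.

\subsection{The hyperbola}
Define new parameters $s$ and $y=Y(x)$ by
\begin{equation}\label{eq:param}
x=\lambda\sinh(s/a),\qquad y=\sinh s,\qquad\lambda=2^{1-1/a}.
\end{equation}
Then $Y$ is an odd diffeomorphism of $\R$, it is the identity if $\ep=0$, and
\begin{equation}\label{eq:jac}
Y'(x)\approx e^{(1-1/a)|s|},\qquad \frac{dx}{\jp x}\approx ds,\qquad dy=\cosh s\,ds .
\end{equation}
Our reference curve is
\[
h_\ep(y)=\sinh(s+i\ep)=y\cos\ep+i\jp y\sin\ep .
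\]

\begin{lem}\label{lem:hyp}
The function $h_\ep\circ Y$ extends to a function $\eta_0$ holomorphic near $\overline{P_-}$, and $|\eta_0'(z)|\approx\jp z^{a-1}$ on $\overline{P_-}$.
\end{lem}

\begin{proof}
Put $r=s/a+i\pi/2$. Since $\pi a/2=\pi/2+\ep$, we have $x=-i\lambda\cosh r$ and $h_\ep=-i\cosh(ar)$. The map $z=-i\lambda\cosh r$ sends the strip $|\Imag r|\le\pi/2$ onto $\overline{P_-}$ and identifies only $r$ with $-r$. Hence the even function $-i\cosh(ar)$ is a holomorphic function $\eta_0$ of $z$, and
\[
\eta_0'(z)=\frac{a\sinh(ar)}{\lambda\sinh r}.
\]
As $a<2$, this quotient has no zeros or poles in the closed strip. Its modulus is therefore comparable to $e^{(a-1)|\Real r|}\approx\jp z^{a-1}$.
\end{proof}

\subsection{Derivation of the main equation}
The next lemma expresses the Hilbert transform in the parameter $y$. It is the key step.

\begin{lem}\label{lem:T}
There are operators $T_\ep$, bounded on $X$ and on $H^1$ and continuous in $\ep$ in both operator norms, such that $T_0=\Hc$ and
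\begin{equation}\label{eq:T}
\Hc(f\circ Y)=(T_\ep f)\circ Y\qquad\text{for every even }f\in H^1 .
\end{equation}
They send real even functions to real odd functions.
\end{lem}

\begin{proof}
Differentiate the logarithm of $\sinh s-\sinh\tau=2\cosh\frac{s+\tau}2\sinh\frac{s-\tau}2$ in $\tau$, and use $\coth\frac\theta2=\tanh\frac\theta2+\frac2{\sinh\theta}$. This gives
\[
\frac{\cosh\tau}{\sinh s-\sinh\tau}
=\frac1{\sinh(s-\tau)}+\frac12\Big(\tanh\frac{s-\tau}2-\tanh\frac{s+\tau}2\Big).
\]
The last term is bounded and odd in $\tau$. If $f\in H^1$ is even, then $f(\sinh\tau)$ is even and locally H\"older continuous, and it is integrable by the Cauchy--Schwarz inequality. So the substitution $x'=\lambda\sinh(\tau/a)$ yields
\[
\Hc(f\circ Y)(x)=\frac1\pi\pv\int_\R\frac{f(\sinh\tau)}{a\sinh((s-\tau)/a)}\,d\tau .
\]
The same formula with $a=1$ gives $\Hc f(y)$. Thus \eqref{eq:T} holds with $T_\ep=\Hc+K_\ep$, where
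\[
K_\ep f(\sinh s)=\int_\R k_\ep(s-\tau)f(\sinh\tau)\,d\tau,\qquad
k_\ep(s)=\frac1\pi\Big(\frac1{a\sinh(s/a)}-\frac1{\sinh s}\Big).
\]
The kernel $k_\ep$ is real and odd, and $k_0=0$. It remains to show that $K_\ep:L^2\to X$ is bounded and norm continuous in $\ep$.

Let $\phi(s)=s/\sinh s$. This function is smooth, and each of its derivatives is $O(\jp se^{-|s|})$. We have
\[
k_\ep(s)=\frac{\phi(s/a)-\phi(s)}{\pi s}=\frac1\pi\int_1^{1/a}\phi'(cs)\,dc .
\]
Here $c\ge3/4$, so $\int|\partial_s^j(k_\ep-k_{\ep'})|e^{|s|/2}\,ds\le C_j|\ep-\ep'|$ for every $j\ge0$. Translation by $\tau$ has norm at most $e^{|\tau|/2}$ on $L^2(\cosh s\,ds)=L^2(dy)$. By Minkowski's inequality,
\[
\|\partial_s^j(K_\ep-K_{\ep'})f\|_{L^2(dy)}\le C_j|\ep-\ep'|\,\|f\|_{L^2(dy)} .
\]
Since $\partial_y=(\cosh s)^{-1}\partial_s$ and $y\partial_y=\tanh s\,\partial_s$, the cases $j\le3$ control the norm of $X$.
\end{proof}

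Let $X_e$ and $L^2_e$ be the subspaces of real even functions in $X$ and $L^2$. We look for the profile in the form
\begin{equation}\label{eq:gamma}
\eta=\gamma\circ Y,\qquad \gamma=h_\ep+v,\qquad v=(T_\ep+i)u,\qquad u\in X_e .
\end{equation}
Then $\gamma(-y)=-\overline{\gamma(y)}$, so $\Imag(\gamma\overline{\gamma'})$ and the curvature $\kappa_\gamma=\Imag(\overline{\gamma'}\gamma'')/|\gamma'|^3$ are even. Curvature does not depend on the parameter, so $\kappa=\kappa_\gamma\circ Y$. Dividing \eqref{eq:PG} by $Y'$ and using \eqref{eq:T}, we arrive at the main equation
\begin{equation}\label{eq:main}
\Fc(\ep,u):=\Imag(\gamma\overline{\gamma'})-3\,\partial_yT_\ep\kappa_\gamma=0 .
\end{equation}

For $\ep=0$ we have $\gamma=y+\Hc u+iu$. To first order in $u$, $\Imag(\gamma\overline{\gamma'})$ is $u-yu'$ and $\kappa_\gamma$ is $u''$. The linearization of \eqref{eq:main} at $(0,0)$ is therefore
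\[
\Lc u=u-yu'+3|D|^3u .
\]

\section{Linear Analysis}\label{sec:lin}

\begin{prop}\label{prop:lin}
The operator $\Lc$ is an isomorphism from $X$ onto $L^2$, and from $X_e$ onto $L^2_e$.
\end{prop}

\begin{proof}
Clearly $\Lc:X\to L^2$ is bounded. The Fourier transform of $\Lc u=f$ is
\begin{equation}\label{eq:ode}
\xi\,\partial_\xi\hat u+(2+3|\xi|^3)\hat u=\hat f .
\end{equation}
On each half line the homogeneous solutions are the multiples of $\xi^{-2}e^{-|\xi|^3}$, which is not square integrable. So $\Lc$ is injective.

If $\hat f\in C_c^\infty(\R\setminus\{0\})$, then \eqref{eq:ode} is solved by
\[
\hat u(\xi)=\xi^{-2}e^{-|\xi|^3}\int_0^\xi\zeta e^{|\zeta|^3}\hat f(\zeta)\,d\zeta ,
\]
a Schwartz function that vanishes near $0$. Multiply \eqref{eq:ode} by $(1+|\xi|^3)\overline{\hat u}$, take real parts and integrate by parts:
\[
\int_\R\Big(\frac32+3|\xi|^3+3\xi^6\Big)|\hat u|^2\,d\xi
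=\Real\int_\R(1+|\xi|^3)\hat f\,\overline{\hat u}\,d\xi .
\]
Hence $\|u\|_{H^3}\lesssim\|f\|_{L^2}$, and then $yu'=u+3|D|^3u-f$ gives $\|u\|_X\lesssim\|f\|_{L^2}$. Such $f$ are dense in $L^2$, so $\Lc$ is onto and its inverse is bounded. Finally, $\Lc$ commutes with complex conjugation and with $y\mapsto-y$.
\end{proof}

\section{The Full Nonlinear Equation}\label{sec:full}

\begin{prop}\label{prop:exist}
There is $0<\ep_0\le1/4$ such that, for $|\ep|\le\ep_0$, equation \eqref{eq:main} has a solution $u\in X_e$ for which $v\in X$, $\kappa_\gamma\in H^1$ and $\|v'\|_{L^\infty}\le1/4$.
\end{prop}

\begin{proof}
First regard $\gamma=h_\ep+v$ as a function of $(\ep,v)\in\R\times X$. We have
\[
\Imag(\gamma\overline{\gamma'})
=\frac{\sin\ep\cos\ep}{\jp y}+\Imag\big(h_\ep\overline{v'}+v\overline{h_\ep'}+v\overline{v'}\big).
\]
The $X$ norm controls $v$ and $\jp yv'$ in $L^2$ and $v'$ in $L^\infty$, so this is a smooth map into $L^2$. Next,
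\[
\gamma'=\cos\ep+i\frac y{\jp y}\sin\ep+v'\in W^{1,\infty},\qquad
\gamma''=\frac{i\sin\ep}{\jp y^3}+v''\in H^1
\]
depend smoothly on $(\ep,v)$, and $\gamma'=1$ at $(0,0)$. By the binomial series, $p\mapsto(p\bar p)^{-3/2}$ is smooth near $1$ in the Banach algebra $W^{1,\infty}$. This algebra acts on $H^1$ by multiplication. So $(\ep,v)\mapsto\kappa_\gamma\in H^1$ is smooth near $(0,0)$.

By Lemma~\ref{lem:T}, $\Fc$ therefore maps a neighbourhood of $(0,0)$ in $\R\times X_e$ into $L^2_e$, and $\Fc$ and $D_u\Fc$ are continuous. Moreover $\Fc(0,0)=0$, and $D_u\Fc(0,0)=\Lc$ is an isomorphism by Proposition~\ref{prop:lin}. The implicit function theorem (Proposition~\ref{prop:IFT}) gives solutions $u$ that tend to $0$ in $X$ as $\ep\to0$. Then $v\to0$ in $X$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u$ from Proposition~\ref{prop:exist} and define $\eta$ by \eqref{eq:gamma}. Then $\eta\in H^3_\loc\subset C^{2,1/2}_\loc$, and $\eta$ solves \eqref{eq:PG}. By \eqref{eq:jac} and the Cauchy--Schwarz inequality, $(u\circ Y)/\jp x$ and $\kappa/\jp x$ are integrable.

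\medskip\noindent\emph{Step 1: Holomorphic extension.}
By Lemma~\ref{lem:hyp} and \eqref{eq:T}, $\eta$ is the boundary value of $\eta_0+V$, where $V=\Cc(u\circ Y)$. We call this extension $\eta$ too. The functions $u,u',u''$ are bounded, and $Y',Y''$ have polynomial growth. So $V'/\eta_0'$ is continuous and has polynomial growth on $\overline{P_-}$, by Lemma~\ref{lem:app}(1). On $\R$ it equals $(v'/h_\ep')\circ Y$. This has modulus at most $1/3$, because $|h_\ep'-1|\le|\ep|\le1/4$. The Phragm\'en--Lindel\"of principle (Proposition~\ref{prop:PL}) gives $|V'/\eta_0'|\le1/3$ on $\overline{P_-}$. Hence
\begin{equation}\label{eq:size}
|\eta'(z)|\approx\jp z^{a-1}\quad\text{and}\quad|\eta(z)|\lesssim\jp z^a\qquad\text{on }\overline{P_-}.
\end{equation}

\medskip\noindent\emph{Step 2: Smoothness.}
Suppose that $\eta\in C^{k,1/2}_\loc$ with $k\ge2$. By \eqref{eq:PG}, $\Hc\kappa\in C^{k,1/2}_\loc$. Lemma~\ref{lem:app}(2), applied to $\Cc\kappa$, gives $\kappa\in C^{k,1/2}_\loc$. Since $\partial_x\arg\eta_x=|\eta_x|\kappa$, we get $\arg\eta_x\in C^{k,1/2}_\loc$. By \eqref{eq:size} the same lemma applies to $\log\eta'$, and it gives $\eta\in C^{k+1,1/2}_\loc$. By induction $\eta$ is smooth on $\R$.

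\medskip\noindent\emph{Step 3: The real part of \eqref{eq:profile}.}
By \eqref{eq:size}, $Q=\eta/\eta'-z/a$ is holomorphic in $P_-$, continuous up to $\R$, and $O(\jp z)$. On $\R$ we have $\frac xa\partial_x=\tanh(s/a)\,\partial_s$, so
\begin{equation}\label{eq:q}
\eta_xQ=\frac{\sinh(s-s/a+i\ep)}{\cosh(s/a)}+v-\tanh(s/a)\,\partial_sv .
\end{equation}
Since $|\eta_x|\approx Y'$ and $|1-1/a|\le1/4$, it follows that
\[
|Q|\lesssim e^{|s|/4}\big(e^{-|s|/2}+|v|+|\partial_sv|\big).
\]
Both $v$ and $\partial_sv=\jp yv'$ lie in $L^2(\cosh s\,ds)$. Hence $Q\in L^1(ds)$, that is, $Q/\jp x\in L^1(dx)$. For $\Imag w>0$ and $\delta>0$, closing the contour in $P_-$ gives
\[
\int_\R\frac{Q(x)}{(w-x)(1+i\delta x)^2}\,dx=0 .
\]
Letting $\delta\to0$, we find $\Cc Q=0$ in the upper half plane. Its boundary value is $\Hc Q-iQ$, so $\Real Q=\Hc\Imag Q$. By \eqref{eq:PG}, $\Imag Q=3\,\partial_x\Hc\kappa/|\eta_x|^2$. This proves \eqref{eq:profile}. Thus \eqref{eq:ansatz} defines a smooth solution of \eqref{eq:AP} for $t>0$.

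\medskip\noindent\emph{Step 4: Asymptotics and initial value.}
The choice of $\lambda$ in \eqref{eq:param} gives
\[
|x|^a=\tfrac12e^{|s|}\big(1-e^{-2|s|/a}\big)^a=\tfrac12e^{|s|}+O(1).
\]
Also $\sinh(s+i\ep)=\pm\frac12e^{\pm i\ep}e^{|s|}+O(1)$ for $\pm s\ge0$, and $v$ is bounded. So $\eta(x)=e^{i\ep}x^a+O(1)$ on $\R$. By \eqref{eq:ansatz},
\[
|Z(\al,t)-e^{i\ep}\al^a|\lesssim t^{1/3}\qquad(\al\in\R,\ t>0).
\]
Set $Z(\al,0)=e^{i\ep}\al^a$. Since $t^{1/3}(t^{-1/(3a)}\al)^a=\al^a$, both limits in the theorem follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
By scaling we may take $t=1$. Since $|\gamma'-1|\le1/2$, we have $|\arg\eta_x|\le\pi/6$, and the interface is a smooth Lipschitz graph over $\R$. Apply Proposition~\ref{prop:PL} to $\exp(-e^{\pm i\pi/3}\eta')$, as we may by \eqref{eq:size}. This gives $|\arg\eta'|\le\pi/6$ on $\overline{P_-}$, so $\Real\eta'\approx\jp z^{a-1}$. Integrating $\eta'$ along segments shows that $\eta$ is injective and proper on $\overline{P_-}$. It preserves orientation, so it maps $P_-$ onto the region below the graph.

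The function $\Theta=\kappa-i\Hc\kappa$ extends to $P_-$ as $-i\Cc\kappa$. Define $P$ by $P\circ\eta=-\Real\Theta$, and let $\mathbf u=-\nabla P$. Then \eqref{eq:HS} holds. By the Cauchy--Riemann equations, the outward normal component of $\mathbf u$ is $\partial_\al\Hc\kappa/|Z_\al|$. By \eqref{eq:Z} this equals $\Imag(\partial_tZ\,\overline{Z_\al})/|Z_\al|$, the normal velocity of the interface.
\end{proof}

\begin{rem}
To derive \eqref{eq:AP} from \eqref{eq:HS}, Agrawal and Patel assume that $\partial_tZ$, $\partial_tZ/Z_\al$, $\partial_\al\Theta$ and $\partial_\al\Theta/|Z_\al|^2$ vanish at infinity. We did not need this, but it holds after decreasing $\ep_0$.

Indeed, let $E^k=\{f\in L^2:\jp yf'\in H^k\}$. Replace $L^2,H^1,H^3$ by $E^0,E^1,E^3$, also in the definition of $X$, and replace $W^{1,\infty}$ by the algebra $\{p\in L^\infty:\jp yp'\in H^1\}$. Lemma~\ref{lem:T} (now with $j\le4$) and Proposition~\ref{prop:exist} keep their proofs. In Proposition~\ref{prop:lin} the same functions $f$ are dense in $E^0$, and we apply the $H^3$ estimate also to
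\[
\Lc(u')=f'+u',\qquad \Lc(yu')=yf'+9|D|^3u .
\]
Functions in $E^0$ are $O(\jp y^{-1/2})$, so $v$, $\partial_sv$ and $\partial_y\Theta$ are $O(e^{-|s|/2})$. By \eqref{eq:q} and $|\eta_x|^{\pm1}\lesssim e^{|s|/4}$, all four quantities are $O(e^{-|s|/4})=O(\jp x^{-a/4})$ at $t=1$. Proposition~\ref{prop:PL}, applied to $(z-i)^{a/4}\eta'Q$, extends the decay of $\partial_tZ$ to $\overline{P_-}$.
\end{rem}

\section{Appendix}

We record the classical results used above, with two standard consequences.

\begin{prop}[Implicit function theorem, {\cite[Theorem 15.1]{De}}]\label{prop:IFT}
Let $A,B$ be Banach spaces, and let $\Fc$ map a neighbourhood of $(0,0)$ in $\R\times A$ into $B$. Suppose that $\Fc$ and $D_u\Fc$ are continuous, $\Fc(0,0)=0$, and $D_u\Fc(0,0)$ is an isomorphism. Then there is a continuous map $\ep\mapsto u_\ep$, defined near $0$, with $u_0=0$ and $\Fc(\ep,u_\ep)=0$.
\end{prop}

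\begin{prop}[Phragm\'en--Lindel\"of, {\cite[\S5.61]{Ti}}]\label{prop:PL}
Let $\Phi$ be holomorphic in $P_-$ and continuous on $\overline{P_-}$, with $|\Phi(z)|\le Ce^{C|z|^\beta}$ for some $0\le\beta<1$. If $|\Phi|\le M$ on $\R$, then $|\Phi|\le M$ on $\overline{P_-}$.
\end{prop}

\begin{prop}[Plemelj--Privalov, {\cite[Chapter 2]{Mu}}]\label{prop:PP}
Let $f\in C^{0,1/2}$ be supported in a bounded interval. Then $\Cc f$ extends continuously to $\R$ from each half plane. Its boundary values are $\Hc f+if$ from below and $\Hc f-if$ from above, and they belong to $C^{0,1/2}$. Moreover $\sup|\Cc f|\le C\|f\|_{C^{0,1/2}}$, where $C$ depends only on the length of the interval.
\end{prop}

A Cauchy integral is holomorphic off the support of its density, and $(\Cc g)'=\Cc(g')$ for compactly supported $g\in C^1$. Using a cutoff, we see that the same boundary formulas hold whenever $f\in C^{k,1/2}_\loc$ and $f/\jp x\in L^1$. In that case the boundary values lie in $C^{k,1/2}_\loc$, and the first $k$ derivatives of $\Cc f$ are continuous up to $\R$.

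\begin{lem}\label{lem:app}
\leavevmode
\begin{enumerate}
\item Let $f\in C^2$ be bounded, with $f/\jp x\in L^1$ and with $f',f''$ of polynomial growth. Then $(\Cc f)'$ is continuous and has polynomial growth on $\overline{P_-}$.
\item Let $\Phi$ be holomorphic in $P_-$ and continuous on $\overline{P_-}$. If the real or the imaginary part of $\Phi|_\R$ lies in $C^{k,1/2}_\loc$, then so does $\Phi|_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a smooth cutoff that equals $1$ on $[-1,1]$, and let $\chi$ be its translate by $\Real z$. Then
\[
|(\Cc f)'(z)|\le|\Cc((\chi f)')(z)|+C\int_{|x-\Real z|\ge1}\frac{|f(x)|}{|z-x|^2}\,dx
\lesssim\|\chi f\|_{C^2}+\|f\|_{L^\infty}.
\]

(2) Replacing $\Phi$ by $i\Phi$ if necessary, assume $\Imag\Phi\in C^{k,1/2}_\loc$. Let $\chi$ be a real smooth cutoff that equals $1$ on a bounded open interval $J$. Then $\Phi-\Cc(\chi\Imag\Phi)$ is real on $J$, so it is analytic there by Schwarz reflection. The boundary value of $\Cc(\chi\Imag\Phi)$ lies in $C^{k,1/2}_\loc$, and $J$ is arbitrary.
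\end{proof}

\end{document}
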